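\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand\lozengeend{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\lozenge$}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lp}{L^*_{p,E_p\text{-an}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

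\title{A short proof of Selmer vanishing for GU(2,1) at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The Bloch--Kato conjecture predicts that a Selmer group vanishes when the corresponding critical $L$-value does not. For ordinary representations of GU(2,1) and a prime inert in the imaginary quadratic field, Manji obtained such a statement with the $L$-value replaced by a value of a $p$-adic distribution, the image of the Loeffler--Skinner--Zerbes Euler system under the Schneider--Venjakob regulator. His proof descends from a main conjecture over a locally analytic distribution algebra. We give a direct proof, under weaker hypotheses, which works at a single twist and uses one auxiliary prime at a time. It needs no main conjecture, no Selmer complexes and no general theorem on Euler systems.

\tableofcontents

\section{Introduction}

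Let $E$ be an imaginary quadratic field and $V$ the three-dimensional $p$-adic representation of $G_E$ attached to an ordinary automorphic representation of GU(2,1). Loeffler, Skinner and Zerbes \cite{LSZ} constructed an Euler system for $V$, and Manji used it to bound Bloch--Kato Selmer groups of twists of $V$, first for $p$ split in $E$ \cite{Man22} and then for $p$ inert \cite{Man24}. The inert case is harder because, for the twists of rank 0, the Bloch--Kato condition at $p$ is not cut out by a subrepresentation.

The proof in \cite{Man24} starts from a two-variable divisibility supplied by the Kolyvagin system machinery of \cite{BO}. It transfers this to the algebra of $E_p$-analytic distributions, builds a substitute for the missing local condition out of Lubin--Tate $(\varphi,\Gamma)$-modules, and descends to one twist by comparing analytic and continuous Herr complexes. On the way it uses a conjecture of Steingart on a comparison map, for which see now Schneider--Steingart \cite{SS}. We show that the final vanishing theorem, \cite[Theorem 1.4]{Man24}, can be proved without any of these steps. Besides classical facts on Galois and Lie algebra cohomology, we quote only the basic properties of the two objects in its statement: the norm relation and local condition of the Euler system, and the twisting and interpolation formulae of the regulator.

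In \S2 we fix notation and recall the Euler system. Write $W=V(\eta^{-1})$ for a twist of $V$, write $W^1\subset W$ for the two-dimensional step of the ordinary filtration at $p$, and let $c_1(\eta)\in H^1(E,W)$ be the bottom class. In \S3 we prove the following.

\begin{thm}[See Theorem \ref{rank1}]\label{intro1}
Suppose that Assumption \ref{ass} holds, that $G_{E_p}$ acts non-trivially on $W/W^1$, and that $c_1(\eta)\neq0$. If $y\in H^1(E,W^*(1))$ is unramified away from $p$ and maps to zero in $H^1(E_p,(W^1)^*(1))$, then $y=0$.
\end{thm}

The proof rests on one identity. If $c$ and $y$ are cocycles representing the two classes and $\adj$ denotes the adjugate, then
\[
\bigl\langle \adj(1-g)\,c(g),\;y(g)\bigr\rangle=0
\]
for every $g\in G_{E(\mu_{p^\infty})}$ with $\det(1-g\mid W)=0$. Modulo $p^n$ this is the global reciprocity law, applied to a derivative class at a prime whose Frobenius is close to $g$. When $\adj(1-g)$ has rank one, the left side is a linear form in $c(g)$ times a linear form in $y(g)$, and we deduce that one of the two classes is zero.

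In \S4 we recall the distribution $\Lp$, and show that if it is non-zero at $\eta$ then $c_1(\eta)$ fails the Bloch--Kato condition on the middle graded piece of $W$. In \S5 we use this failure to show that every class in the Bloch--Kato Selmer group satisfies the hypothesis of Theorem \ref{intro1}. This gives Manji's theorem.

\begin{thm}[See Theorem \ref{main}]\label{intro2}
Suppose that Assumption \ref{ass} holds and that $\eta$ is an algebraic character on the $E_p$-analytic line in the rank 0 region. If $\eta(\Lp)\neq0$, then
\[ H^1_f(E,V(\eta^{-1})^*(1))=0. \]
\end{thm}

Assumption \ref{ass} is weaker than the hypotheses of \cite{Man24}; see Remark \ref{compare}. As in that paper, we do not relate $\Lp$ to complex $L$-values. An appendix, which plays no part in the proof, explains how locally analytic divisibilities follow from the two-variable one by Cramer's rule.

The ideas behind \S3 are those of Kolyvagin \cite{Kol} and Rubin \cite{Rub}. Theorem \ref{intro1} is a version of \cite[Theorem 2.2.3]{Rub} with a local condition at $p$, and general results of this kind are proved in \cite[Appendix B]{LLZ}, \cite[\S12]{KLZ}, \cite{BO} and \cite{LZ}. From \cite{Rub} we take the use of a $\ZZ_p$-extension to control derivative classes locally, the use of the fact that a group is not a union of two proper subgroups, and the Lie algebra argument of Lemma \ref{restrict}. The adjugate is the finite-singular map of \cite[\S1.2]{MR} in another form, and derivative classes appear as Taylor coefficients in a group ring in \cite{Dar}. The duality step in \S5 follows the pattern of Kato \cite[\S14]{Kat}. Our contribution is to observe that this pattern needs no rank 0 local condition in a family, and to replace the general machinery, with its products of auxiliary primes and its induction on lengths, by the identity above.

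\section{The Euler system for GU(2,1)}

\subsection{Ordinary Galois representations}

Let $p\geq5$ be a prime which is inert in $E$ and does not divide $\#\mathrm{Cl}(E)$, and put $L=E_p$. Let $\Pi$ be a regular algebraic, essentially conjugate self-dual, cuspidal automorphic representation of $\mathrm{GL}_3/E$, which is unramified and ordinary at $p$. Its weight is given by integers $a,b\geq0$. As in \cite{LSZ}, the Euler system lives on $V=V_{\mathfrak{P}}(\Pi)^*$, which we assume to be absolutely irreducible. We take coefficients in a finite extension $F\subset\CC_p$ of $L$, with ring of integers $\cO$, containing the values of the characters we twist by.

The cyclotomic character has Hodge--Tate weight $+1$. We write the weights of a character of $G_L$ as a pair, with the identity embedding first. Ordinarity gives a $G_L$-stable flag $0\subset V^2\subset V^1\subset V$ whose graded pieces are crystalline characters with the following weights:
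\begin{equation}\label{weights}
V^2:\ (a+b+2,\,a+b+2),\qquad S:=V^1/V^2:\ (b+1,\,a+1),\qquad V/V^1:\ (0,0).
\end{equation}

Let $E[\fm]$ be the ray class field modulo $\fm$ and $\Gamma=\Gal(E[p^\infty]/E)$. For a continuous character $\eta:\Gamma\to\cO^\times$ put $W=V(\eta^{-1})$ and $W^i=V^i(\eta^{-1})$. If $\eta$ is algebraic of infinity type $(s,r)$, this twist subtracts $(s,r)$ from the weights. We write $I_v$ for an inertia group at a prime $v$ and $\Fr_v$ for an arithmetic Frobenius element. A cohomology class is \emph{unramified} at $v$ if its restriction to $I_v$ is zero.

\begin{ass}\label{ass}
The prime $p$ and the representation $V$ are as above, and there is an element $\tau\in G_{E(\mu_{p^\infty})}$ with $\dim_F W/(\tau-1)W=1$.
\end{ass}

\begin{rmk}\label{compare}
This follows from \cite[Assumption 2.5]{Man24}. The big image criteria imposed there are listed in \cite{Man22}. They ask that the residual representation be absolutely irreducible, and that some $\tau\in G_{E(\mu_{p^\infty})}$ have coinvariants free of rank one on the universal twist of a lattice in $V$. Specialising at $\eta$ gives our condition. We make no assumption on the residual representation or its local cohomology, and we do not need the support and genericity conditions which enter the argument of \cite{Man24}. \lozengeend
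\end{rmk}

\subsection{Norm relations and local conditions}

By \cite[Theorem 12.3.1]{LSZ} there is a $G_E$-stable lattice $T\subset V$, together with classes $\mathbf{c}^\Pi_\fm\in H^1_{\mathrm{Iw}}(E[\fm p^\infty],T)$. We only use $\fm=1$ and $\fm=\fq$ a prime outside a finite set $\Sigma$, which contains $p$ and the primes where $V$ ramifies. The classes satisfy
\[
\mathrm{norm}(\mathbf{c}^\Pi_\fq)=P_\fq(\Fr_\fq^{-1})\,\mathbf{c}^\Pi_1,\qquad P_\fq(X)=\det(1-X\Fr_\fq^{-1}\mid V^*(1)),
\]
and their localisations above $p$ map to zero in the Iwasawa cohomology of $T/T^1$, where $T^1=T\cap V^1$.

We restate this using Shapiro's lemma. Let $A$ be a commutative profinite $\cO$-algebra and $\psi:\Gal(E[\fm p^\infty]/E)\to A^\times$ a continuous character. Let $T(\psi^{-1})$ be $T\otimes_\cO A$, with $g$ acting by $g\otimes\psi(g)^{-1}$. Then $\mathbf{c}^\Pi_\fm$ specialises to a class $c_\fm(\psi)\in H^1(E,T(\psi^{-1}))$, compatibly with change of $A$, and:
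\begin{enumerate}[(ES1)]
\item if $\psi$ factors through $\Gamma$, then $c_\fq(\psi)=\det_A\bigl(1-(N\fq)^{-1}\Fr_\fq\mid T(\psi^{-1})\bigr)\,c_1(\psi)$;
\item $c_\fm(\psi)$ maps to zero in $H^1(L,(T/T^1)(\psi^{-1}))$.
\end{enumerate}

\section{Bounding the rank 1 Selmer group}

In this section we suppose that Assumption \ref{ass} holds and that $G_L$ acts on $W/W^1$ by a non-trivial character $\beta$. Fix a non-zero $d\in\cO$ of the form $\beta(g_0)-1$. Put $U=T(\eta^{-1})$ and $U^1=T^1(\eta^{-1})$, and let $c:G_E\to U$ be a cocycle representing $c_1(\eta)$.

\subsection{The derivative class}

Fix $n\geq1$ and put $R=\cO/p^n$, $M=U/p^n$ and $M^1=U^1/p^n$. Let $\gamma:G_E\to R[[X]]^\times$ be the tautological character of the cyclotomic $\ZZ_p$-extension, sending a topological generator to $1+X$. For a finite $R[G_E]$-module $Y$, let $G_E$ act on $Y[[X]]$ by the given action twisted by $\gamma^{-1}$. Setting $X=0$ recovers $Y$.

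\begin{lem}\label{unram}
Let $v\nmid p$. Then $1-\Fr_v$ is injective on $Y[[X]]^{I_v}$, and every class in $H^1(E,Y[[X]])$ is unramified at $v$. In particular the class of $c$ in $H^1(E,M)$ is unramified at $v$.
\end{lem}

\begin{proof}
Let $i=0$ or $1$. Since $\gamma$ is unramified at $v$, we have $H^i(I_v,Y[[X]])=H^i(I_v,Y)[[X]]$. The group $H^i(I_v,Y)$ is finite, so $\Fr_v^m$ acts trivially on it for some $m\geq1$. Hence an element of $H^i(I_v,Y)[[X]]$ fixed by $\Fr_v$ is killed by $\gamma(\Fr_v)^m-1$. As $\Fr_v$ has infinite order in the cyclotomic $\ZZ_p$-extension, this power series is non-zero modulo the maximal ideal of $R$. By d\'evissage it acts injectively, so there are no non-zero fixed elements. This gives the first two claims, because the restriction to $I_v$ of a global class is fixed by $\Fr_v$. Finally, the class of $c$ lifts to $c_1(\eta\gamma)\in H^1(E,M[[X]])$.
\end{proof}

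Let $\fq\notin\Sigma$ be a prime and $\Fr=\Fr_\fq$ a Frobenius element such that
\begin{equation}\label{kolprime}
N\fq\equiv1 \pmod{p^n},\qquad \det(1-\Fr\mid M)=0.
\end{equation}
Since $p$ divides neither $\#\cO_E^\times$ nor $\#\mathrm{Cl}(E)$, the groups $(\cO_E/\fq)^\times$ and $\Gal(E[\fq]/E)$ have the same $p$-part. So there is a homomorphism $\lambda:\Gal(E[\fq]/E)\to\ZZ/p^n$ which is surjective on $I_\fq$.

\begin{lem}\label{derivative}
There is a cocycle $\kappa:G_E\to M$ such that:
\begin{enumerate}[i)]
\item $\kappa(g)=\lambda(g)\adj(1-\Fr)\,c(\Fr)$ for all $g\in I_\fq$;
\item the class of $\kappa$ is unramified at all $v\nmid p\fq$;
\item the class of $d\kappa$ maps to zero in $H^1(L,M/M^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon^2=0$, and let $M_\epsilon=M\oplus\epsilon M$ with the action $g\ast x=(1+\epsilon\lambda(g))gx$. The character $\psi=\eta\gamma(1-\epsilon\lambda)$, valued in $R[\epsilon][[X]]^\times$, has $T(\psi^{-1})=M_\epsilon[[X]]$. By Lemma \ref{unram} we can represent $c_\fq(\psi)$ by a cocycle $\boldsymbol{\xi}$ which vanishes on $I_\fq$. As $\Fr$ normalises $I_\fq$, the value $\boldsymbol{\xi}(\Fr)$ is then fixed by $I_\fq$. Since $\lambda$ is surjective on $I_\fq$, this means that $\boldsymbol{\xi}(\Fr)\equiv0\bmod\epsilon$.

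Represent $c_1(\eta\gamma)$ by a cocycle $\mathbf{c}:G_E\to M[[X]]$ lifting $c\bmod p^n$. By (ES1) and the first condition in \eqref{kolprime}, there is $\mathbf{t}\in M[[X]]$ with
\begin{equation}\label{normrel}
\boldsymbol{\xi}(g)\equiv\det(1-\Fr\mid M[[X]])\,\mathbf{c}(g)+(g-1)\mathbf{t}\pmod{\epsilon}\qquad\text{for all }g\in G_E.
\end{equation}
Taking $g=\Fr$ gives
\[ (1-\Fr)\bigl(\adj(1-\Fr)\,\mathbf{c}(\Fr)-\mathbf{t}\bigr)=0\quad\text{in }M[[X]], \]
so $\mathbf{t}=\adj(1-\Fr)\,\mathbf{c}(\Fr)$ by Lemma \ref{unram}.

Now set $X=0$. Then $\boldsymbol{\xi}$ becomes a cocycle $\xi:G_E\to M_\epsilon$, the element $\mathbf{t}$ becomes $t=\adj(1-\Fr)\,c(\Fr)\in M$, and the determinant in \eqref{normrel} becomes zero. Thus $\xi(g)\equiv(g-1)t\bmod\epsilon$, and we may define a cocycle $\kappa:G_E\to M$ by
\[ \epsilon\,\kappa(g)=(g\ast t-t)-\xi(g). \]
Part (i) holds because $\xi$ vanishes on $I_\fq$. The map $\epsilon:M\to M_\epsilon$ sends the class of $\kappa$ to that of $-\xi$. For $v\nmid p\fq$ the latter is unramified by Lemma \ref{unram}, and $\epsilon M$ is a direct summand of $M_\epsilon$ as an $I_v$-module. This gives (ii). By (ES2), the image of $\kappa$ in $H^1(L,M/M^1)$ lies in the kernel of the map to $H^1(L,(M/M^1)_\epsilon)$. This kernel is a quotient of $H^0(L,M/M^1)$, which is killed by $d$. This gives (iii).
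\end{proof}

\subsection{An identity between cocycles}

Write $\langle\ ,\ \rangle$ for the pairing $U\times U^*(1)\to\cO(1)$. We use three standard facts about classes $\kappa\in H^1(E,M)$ and $y\in H^1(E,M^*(1))$.
\begin{enumerate}[(R1)]
\item The local invariants of $\kappa\cup y\in H^2(E,R(1))$ at the finite places sum to zero.
\item If both classes are unramified at $v\nmid p$, the invariant at $v$ is zero. Indeed, the local cup product is inflated from $H^2(\widehat{\ZZ},R(1))=0$.
\item If $\fq\notin\Sigma$ and $y$ is unramified at $\fq$, the Hochschild--Serre isomorphism
\[ H^2(E_\fq,R(1))\cong H^1\bigl(\widehat{\ZZ},\Hom(I_\fq,R(1))\bigr)=\Hom(I_\fq,R(1)) \]
sends $\kappa\cup y$ to $g\mapsto\pm\langle\kappa(g),y(\Fr_\fq)\rangle$; cf.\ \cite[\S1.4]{Rub}.
\end{enumerate}

\begin{prop}\label{identity}
Let $y:G_E\to U^*(1)$ be a cocycle whose class is unramified away from $p$ and maps to zero in $H^1(L,(U^1)^*(1))$. Then the function
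\[ \Phi(g)=\bigl\langle\adj(1-g)\,c(g),\;y(g)\bigr\rangle \]
vanishes at every $g\in G_{E(\mu_{p^\infty})}$ with $\det(1-g\mid U)=0$.
\end{prop}

\begin{proof}
Fix such a $g$ and an integer $n\geq1$. By Chebotarev's theorem, Frobenius elements at primes outside $\Sigma$ are dense in $G_E$. So by continuity there is a Frobenius element $\Fr$, at a prime $\fq\notin\Sigma$, which satisfies \eqref{kolprime} and $\Phi(\Fr)\equiv\Phi(g)\bmod p^n$. Take $\kappa$ from Lemma \ref{derivative} and consider $d\kappa\cup y$. Its invariants at $v\nmid p\fq$ vanish by (R2). Its invariant at $p$ vanishes because $\loc_p(d\kappa)$ comes from $H^1(L,M^1)$, while $y$ maps to zero in $H^1(L,(M^1)^*(1))$. By (R1) its invariant at $\fq$ vanishes too. By (R3) and Lemma \ref{derivative}(i), this says that $d\,\Phi(\Fr)\equiv0\bmod p^n$. Hence $d\,\Phi(g)\equiv0\bmod p^n$ for every $n$, and $\Phi(g)=0$.
\end{proof}

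Let $H\subset G_E$ be the subgroup acting trivially on both $W$ and $\mu_{p^\infty}$.

\begin{lem}\label{restrict}
Let $Y$ be $W$ or $W^*(1)$, let $x:G_E\to Y$ be a cocycle with non-zero class, and let $u:Y\to F$ be a non-zero linear form. Then the homomorphism $u\circ x:H\to F$ is non-zero.
\end{lem}

\begin{proof}
We have $x(ghg^{-1})=g\,x(h)$ for $h\in H$, so $x(H)$ spans a subrepresentation of $Y$. As $Y$ is irreducible, it is enough to show that $x(H)\neq0$. This follows if $H^1(\mathcal{G},Y)=0$, where $\mathcal{G}=G_E/H$.

Let $\fg$ be the Lie algebra of the $p$-adic Lie group $\mathcal{G}$, and regard $Y$ as a $\QQ_p$-linear representation of $\fg$. Its socle and its invariants $Y^\fg$ are stable under $F$ and $\mathcal{G}$, so each is $0$ or $Y$. Thus $Y$ is semisimple. Also $Y^\fg=0$, since otherwise $G_E$ would act on $\mathrm{End}_F(Y)\cong\mathrm{End}_F(V)$ through a finite group, contradicting \eqref{weights}. Finally, $\fg$ is reductive, because it has the faithful semisimple module $W\oplus\QQ_p(1)$. In characteristic zero, a finite-dimensional semisimple module without invariants over a reductive Lie algebra has no cohomology \cite[Theorem 10]{HS}. So in any extension $\widetilde{Y}$ of $\QQ_p$ by $Y$, in the category of continuous representations of $\mathcal{G}$, the subspace $\widetilde{Y}^\fg$ is a $\mathcal{G}$-stable complement to $Y$.
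\end{proof}

\begin{thm}\label{rank1}
Suppose that Assumption \ref{ass} holds, that $G_L$ acts non-trivially on $W/W^1$, and that $c_1(\eta)\neq0$ in $H^1(E,W)$. If $y\in H^1(E,W^*(1))$ is unramified away from $p$ and maps to zero in $H^1(L,(W^1)^*(1))$, then $y=0$.
\end{thm}

\begin{proof}
After multiplying $y$ by a power of $p$, we may represent it by a cocycle as in Proposition \ref{identity}. Only the finitely many primes in $\Sigma$ need attention here, since $H^1(I_v,U^*(1))$ is torsion-free for $v\notin\Sigma$.

As $1-\tau$ has corank one on $W$, its adjugate has rank one. So there are non-zero linear forms $u$ on $W$ and $u'$ on $W^*(1)$ with $\langle\adj(1-\tau)x,x'\rangle=u(x)u'(x')$, after choosing a basis of $F(1)$. For $h\in H$ and $m\in\ZZ$, Proposition \ref{identity} applied to $g=h^m\tau$ gives
\[ u\bigl(m\,c(h)+c(\tau)\bigr)\cdot u'\bigl(m\,y(h)+y(\tau)\bigr)=0. \]
The coefficient of $m^2$ is $u(c(h))\,u'(y(h))$, so this is zero for all $h\in H$. A group is not the union of two proper subgroups, so $u\circ c$ or $u'\circ y$ vanishes on all of $H$. By Lemma \ref{restrict} the first is impossible and the second forces $y=0$.
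\end{proof}

\section{The $L$-analytic regulator map}

Let $L_\infty/L$ be the Lubin--Tate extension for the uniformiser $p$, with Galois group $\Gamma_L$. Let $\chi:\Gamma_L\to\cO_L^\times$ be the Lubin--Tate character, of weights $(1,0)$, and let $\bar\chi=\chi_{\mathrm{cyc}}\chi^{-1}$ be its conjugate.

Let $S_0$ be a crystalline $F$-valued character of $G_L$ with weights $(w,1)$, where $w\geq0$ and $S_0\not\cong F(\bar\chi)$. For such characters Schneider and Venjakob \cite[\S5.1]{SV} define a regulator
\[ \mathcal{L}_{S_0}:H^1_{\mathrm{Iw}}(L_\infty/L,S_0)\longrightarrow D(\Gamma_L,\CC_p) \]
with values in locally $L$-analytic distributions. Here we have used the inclusion $F\subset\CC_p$ and a basis of the $F$-line $D_{\mathrm{cris},L}(S_0(\bar\chi^{-1}))$. The Frobenius $\varphi_L$ acts on this line by a scalar $\alpha$ of valuation $-w$.

Let $z$ be a class in the source, $j\geq0$ an integer and $\rho$ a finite order character of $\Gamma_L$. Write $z_{\rho\chi^j}\in H^1(L,S_0(\rho^{-1}\chi^{-j}))$ for the specialisation of $z$, and $\Omega\in\CC_p^\times$ for the Lubin--Tate period. We use the following properties.
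\begin{enumerate}[(L1)]
\item By definition \cite[\S2.1]{SaV24}, the Mellin transform of $\mathcal{L}_{S_0}(z)$ is $(1-p^{-1}\alpha\varphi_L)f$, for an analytic function $f$ on the open unit disc. The invariant derivation $\partial$ satisfies $\partial\varphi_L=p\varphi_L\partial$, so
\[ \Omega^j\mathcal{L}_{S_0}(z)(\chi^j)=(1-p^{j-1}\alpha)\,(\partial^jf)(0). \]
\item With compatible bases, the twisting formula \cite[Proposition 5.1.1]{SV} gives
\[ \Omega\,\mathcal{L}_{S_0(\chi)}(z\otimes\chi)(\rho\chi^{j+1})=(j+1)\,\mathcal{L}_{S_0}(z)(\rho\chi^j). \]
\item Suppose that $\varphi_L$ acts on $D_{\mathrm{cris},L}(S_0^*(1))$ by neither $1$ nor $p^{-1}$, that is, $\alpha\notin\{p^{-1},1\}$. If $\rho=1$, suppose also that $1-p^{-1-j}\alpha^{-1}$ and $1-p^{j-1}\alpha$ are non-zero. Then $\mathcal{L}_{S_0}(z)(\rho\chi^j)$ is a scalar multiple of the dual exponential $\exp^*(z_{\rho\chi^j})$. This is \cite[Corollary 2.6.5]{SaV24}, restated in \cite[\S2.1]{SaV26}.
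\end{enumerate}
The one consequence we need holds without the side conditions in (L3).

\begin{lem}\label{reg}
If $j\geq w$ and $z_{\rho\chi^j}\in H^1_f(L,S_0(\rho^{-1}\chi^{-j}))$, then $\mathcal{L}_{S_0}(z)(\rho\chi^j)=0$.
\end{lem}

\begin{proof}
By (L2) we may increase $w$ and $j$ together, so assume that $w\geq2$. Comparing valuations then shows that $\alpha\notin\{p^{-1},1\}$ and $p^{-1-j}\alpha^{-1}\neq1$. If $\rho=1$ and $p^{j-1}\alpha=1$, the value is zero by (L1). Otherwise (L3) applies, and $\exp^*$ kills $H^1_f$.
\end{proof}

We now apply the regulator to the Euler system. By class field theory, $G_L\to\Gamma$ factors through $\Gamma_L$, and $\Gamma_L\to\Gamma$ has kernel $\cO_E^\times$ and cokernel $\mathrm{Cl}(E)$. It is therefore an isomorphism on pro-$p$ parts. So for a character $\delta$ of $\Gamma_{\mathrm{tors}}$, the ring $\Lambda_\delta=e_\delta\cO[[\Gamma]]$ is also a direct factor of $\cO[[\Gamma_L]]$. Let $\mathbf{j}:\Gamma\to\Lambda_\delta^\times$ be the tautological character. By (ES2), $\loc_pc_1(\mathbf{j})$ lifts to $H^1(L,T^1(\mathbf{j}^{-1}))$. The lift is unique, since $(T/T^1)(\mathbf{j}^{-1})$ has no $G_L$-invariants. Projecting to $S$ gives a class $z^\Pi\in H^1_{\mathrm{Iw}}(L_\infty/L,S)$.

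\begin{defn}\label{Lpdef}
Fix any twist $\theta=\chi^{b+1-w}\bar\chi^{a}$ such that the regulator is defined for $S_0=S(\theta^{-1})$, which has weights $(w,1)$. On the component $\delta$, set
\[ \Lp=\mathcal{L}_{S_0}(z^\Pi\otimes\theta^{-1}). \]
Let $\eta$ be an algebraic character of $\Gamma$ extending $\delta$, of infinity type $(s,a)$. Then $\eta|_{\Gamma_L}=\theta\rho\chi^j$, with $\rho$ of finite order and $j=w+s-b-1$. We write $\eta(\Lp)$ for the value of $\Lp$ at the $L$-analytic character $\rho\chi^j$.
\end{defn}

\begin{rmk}
This is the distribution of \cite[\S5.1]{Man24}, where the initial twist $\theta$ is absorbed into $V$ so that $\eta$ itself is $L$-analytic. Our sign convention for the weight condition is that of \cite{SaV24}. For $w<0$ the regulator has denominators, and clearing them amounts to twisting into the range considered here. The characters in \cite[Theorem 1.4]{Man24} are those where the $L$-analytic line $r=a$ crosses the rank 0 region. By \eqref{weights} this is the range $b+1\leq s\leq a+b+1$. \lozengeend
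\end{rmk}

\section{Bounding the Bloch--Kato Selmer group}

We recall two facts from \cite[Proposition 3.8 and Corollary 3.8.4]{BK} about a de Rham representation $Y$ of $G_L$ over $F$. The spaces $H^1_f(L,Y)$ and $H^1_f(L,Y^*(1))$ are exact annihilators under the local Tate pairing $\langle\ ,\ \rangle_p$. If $H^0(L,Y)=0$, then $\dim_FH^1_f(L,Y)$ is the number of Hodge--Tate weights $\geq1$, counted over both embeddings.

\begin{lem}\label{line}
Suppose that $\eta$ has infinity type $(s,a)$ with $b+1\leq s\leq a+b+1$, and put $S_\eta=S(\eta^{-1})$. Then the natural map
\[ H^1_f(L,S_\eta^*(1))\longrightarrow H^1_f(L,(W^1)^*(1)) \]
is an isomorphism of one-dimensional spaces.
\end{lem}

\begin{proof}
Consider the exact sequence $0\to S_\eta^*(1)\to(W^1)^*(1)\to(W^2)^*(1)\to0$. By \eqref{weights} the outer terms have weights $(s-b,\,0)$ and $(s-a-b-1,\,-b-1)$. Both are non-trivial characters, so none of the three terms has invariants, and the map is injective. Exactly one of the four weights is $\geq1$, namely $s-b$, so both spaces have dimension one.
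\end{proof}

\begin{thm}\label{main}
Suppose that Assumption \ref{ass} holds and that $\eta$ is algebraic of infinity type $(s,a)$ with $b+1\leq s\leq a+b+1$. If $\eta(\Lp)\neq0$, then
\[ H^1_f(E,V(\eta^{-1})^*(1))=0. \]
\end{thm}

\begin{proof}
The character $W/W^1$ has weights $(-s,-a)$, so it is non-trivial. Hence $H^1(L,W^1)$ injects into $H^1(L,W)$, and by (ES2) it contains $\loc_pc_1(\eta)$. The image $z_\eta\in H^1(L,S_\eta)$ of this class is the specialisation of $z^\Pi$ at $\eta$. In Definition \ref{Lpdef} we have $j\geq w$, so Lemma \ref{reg} shows that
\[ z_\eta\notin H^1_f(L,S_\eta). \]
In particular $c_1(\eta)\neq0$ in $H^1(E,W)$.

Let $y\in H^1_f(E,W^*(1))$. By Lemma \ref{line}, its image in $H^1(L,(W^1)^*(1))$ comes from an element $y_S$ of the line $H^1_f(L,S_\eta^*(1))$. After scaling, $y$ comes from a class in $H^1(E,U^*(1))$ which is unramified away from $p$. Applying Lemma \ref{unram}, (R1) and (R2) modulo $p^n$ for every $n$, we obtain
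\[ 0=\langle\loc_pc_1(\eta),\loc_py\rangle_p=\langle z_\eta,y_S\rangle_p. \]
Since $z_\eta\notin H^1_f(L,S_\eta)$, it pairs non-trivially with the line $H^1_f(L,S_\eta^*(1))$. Therefore $y_S=0$. Thus $y$ maps to zero in $H^1(L,(W^1)^*(1))$, and $y=0$ by Theorem \ref{rank1}.
\end{proof}

\begin{rmk}
Exchanging the two embeddings of $L$, and with them $a$ and $b$, gives the same result in the conjugate rank 0 region, along the line $s=b$. \lozengeend
\end{rmk}

\appendix

\section{The locally analytic divisibilities}

Nothing above depends on this appendix. It concerns the divisibilities of characteristic ideals which precede the vanishing theorem in \cite{Man24}. Here, and only here, we adopt Assumptions 2.5 and 2.6 of that paper and start from the same two-variable theorem as it does.

Let $C$ be the Selmer complex of $T(\mathbf{j}^{-1})$ over $\Lambda_\delta\cong\cO[[X_1,X_2]]$, with unramified conditions away from $p$ and the condition given by $T^1$ at $p$. Put $\mathbf{c}=c_1(\mathbf{j})$. The two-variable theorem, deduced in \cite{Man22} from \cite[Theorem 3.6]{BO}, says that $H^2(C)$ is torsion, that $H^1(C)$ has rank one, and that
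\begin{equation}\label{kato}
\mathrm{char}\,H^2(C)\ \bigm|\ \mathrm{char}\bigl(H^1(C)/\mathbf{c}\bigr).
\end{equation}
The residual representation and its Tate dual have no invariants, so $C$ is perfect with amplitude in $[1,2]$. It is therefore represented by a matrix $P:\Lambda_\delta^{m+1}\to\Lambda_\delta^m$.

\begin{prop}
Let $B$ be a $\Lambda_\delta$-algebra which is a discrete valuation ring, and put $C_B=C\otimes^{\mathbb{L}}_{\Lambda_\delta}B$.
\begin{enumerate}[i)]
\item If $\mathbf{c}\neq0$ in $H^1(C_B)$, then $\length H^2(C_B)\leq\length H^1(C_B)/\mathbf{c}$.
\item If $C_0$ is the mapping fibre of a map $\ell:C_B\to B[-1]$ with $\ell(\mathbf{c})\neq0$, then $\length H^2(C_0)\leq\length B/\ell(\mathbf{c})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu\in\Lambda_\delta^{m+1}$ be the vector of signed maximal minors of $P$. It spans $\ker P$ over the fraction field of $\Lambda_\delta$, so $\mathbf{c}=f\mu$ for some $f$ in that field. Over any discrete valuation ring where $\mu$ and $\mathbf{c}$ are non-zero, the two lengths in (i) are the least valuations of an entry of $\mu$ and of $\mathbf{c}$ respectively. Applying this at the height one primes of the normal ring $\Lambda_\delta$, we see that \eqref{kato} says $f\in\Lambda_\delta$. Part (i) follows. In (ii), the group $H^2(C_0)$ is the cokernel of the square matrix obtained by adjoining the row $\ell$ to $P$. Its determinant is $\pm\ell(\mu)$, which divides $\ell(\mathbf{c})=f\ell(\mu)$.
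\end{proof}

Let $B$ run over the local rings of the $L$-analytic character variety. Then (i) is the divisibility of \cite[Theorem 1.1]{Man24}. After extending scalars to $\CC_p$, we may take $\ell$ to be the projection from $C$ to the local Iwasawa cohomology of $S$, which is free and concentrated in degree one, followed by the regulator. Then $\ell(\mathbf{c})=\Lp$, and (ii) is the form of \cite[Theorem 1.3]{Man24} in which the rank 0 local condition is cut out by the regulator. We do not revisit the description of this condition by $(\varphi,\Gamma)$-modules.

\end{document}
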